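\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\proof}{\noindent\textbf{Proof.} }

\begin{document}

\title{Genus $g$ Partition Functions and the Dimension of Spaces of
Teichm\"uller Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized genus $g$ partition function of a holomorphic vertex operator
algebra of central charge $c$ is a Teichm\"uller modular form of weight
$k=c/2$. We count such modular forms when the weight is fixed and the genus is
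large. For every $k\geq 14$ we prove an asymptotic formula for the dimension
of the space of forms which vanish to second order on the boundary of moduli
space. It grows like $(2g)!$, with an explicit exponential rate depending on
the number $b$ defined by $c=1+6(b+b^{-1})^{2}$. By contrast, the dimension of
the space of Siegel modular forms of weight $k$ is bounded independently of
$g$. We also find the limiting proportion of forms which vanish to higher
order.
\end{abstract}

\begin{center}
\textbf{Table of Contents}
\end{center}

\noindent 1. Introduction\newline
2. The Riemann--Roch formula on the moduli space of curves\newline
\indent 2.1 Tautological classes\newline
\indent 2.2 A vanishing theorem\newline
\indent 2.3 Graphical expansion of the untwisted sector\newline
3. Integrals of the class $\Theta$\newline
\indent 3.1 A rough bound\newline
\indent 3.2 Recursion relations\newline
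\indent 3.3 Large genus limits\newline
4. The twisted sectors\newline
\indent 4.1 Quotient graphs\newline
\indent 4.2 Edges and plain vertices\newline
\indent 4.3 Twisted vertices\newline
5. Summation over graphs\newline
6. Dimension formulas and partition functions\newline
7. Final Remarks

\section{Introduction}

The character of a holomorphic vertex operator algebra (VOA) $V$ of central
charge $c$, multiplied by $\eta(\tau)^{c}$, is a modular form of weight $c/2$.
This fact is useful because modular forms are scarce: the first few graded
dimensions of $V$ determine all the others. Mason and Tuite \cite{MT} took up
the corresponding problem in genus two. They defined the partition function by
sewing and proved that, for a lattice theory, its quotient by the Heisenberg
partition function is a Siegel theta series in both of their sewing schemes.
They conjectured that analogous results hold for rational VOAs in every genus.

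\medskip For holomorphic $V$ the automorphy is now known through work of
Codogni \cite{Co} and Carpi and Codogni \cite{CC} (see also \cite{Gu} for the
convergence of sewing). The normalized genus $g$ partition function is a
\emph{Teichm\"uller modular form} of weight $k=c/2$, that is, a section of the
$k$th power of the Hodge line bundle $\lambda$ on the moduli stack $\Mb_{g}$
of stable curves. To know what this statement is worth, one has to know how
many such forms there are. Let $\delta$ be the boundary divisor and put
\[
T_{k}^{(g)}(m)=H^{0}(\Mb_{g},\,k\lambda-m\delta).
\]
Thus $T_{k}^{(g)}(0)$ is the space of all forms of weight $k$, and
$T_{k}^{(g)}(m)$ measures the freedom that remains once the first $m$ terms of
the expansion in every sewing parameter are prescribed. The case $m=2$ is the
one that arises for VOAs with $V_{1}=0$, and it underlies the approach of
\cite{CC} to the uniqueness of the Moonshine module.

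\medskip A VOA has one central charge and a partition function in every genus,
so the relevant limit is $g\rightarrow\infty$ with $k$ \emph{fixed}. For Siegel
modular forms this limit is classical. If $g>2k$, every form of weight $k$ on
$Sp(2g,\mathbb{Z})$ is a combination of theta series of even unimodular
lattices of rank $2k$ \cite{F}, so the dimension is bounded. For Teichm\"uller
modular forms we know of no earlier result on the order of growth. Bakker and
Grushevsky \cite{BG} have recently proved that the slope of $\Mb_{g}$ has order
$(\log g)^{-2}$. This settles, up to a constant, how large $m/k$ can be when
$T_{k}^{(g)}(m)\neq0$, but the slope gives no control of the weight $k$.

\medskip To state our result, let $k\geq13$ and define $0<b<1$ by
\[
c=2k=1+6(b+b^{-1})^{2}.
\]
With $\kappa_{j}$ the usual tautological classes and $B_{j}$ the Bernoulli
numbers, set
\begin{equation}
\beta=\frac{c-13}{24},\qquad
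\Theta=\exp\Big(\beta\kappa_{1}-\sum_{j\geq2\ \mathrm{even}}
\frac{B_{j}}{j\cdot j!}\,\kappa_{j}\Big),\qquad
V_{g}=\int_{\Mb_{g}}\Theta.  \label{Theta}
\end{equation}
We also need the constants
\begin{equation}
A=\frac{4\sqrt{2}\,b\sin(\pi b^{2})}{1-b^{4}},\qquad
a=m-\frac{c-1}{24},\qquad
\Phi=-\sum_{j\geq0}\varrho_{j}\frac{B_{j+1}(a)}{j+1},  \label{constants}
\end{equation}
where $B_{j}(x)$ is the Bernoulli polynomial and the $\varrho_{j}$ are the
Taylor coefficients of the entire function
\[
\varrho(s)=\frac{\sinh^{2}(2\pi b\sqrt{s})}{s}=\sum_{j\geq0}\varrho_{j}s^{j}.
\]

\begin{theorem}
\label{main} Fix integers $m\geq2$ and $k>11m-9$, for example $m=2$ and any
$k\geq14$. As $g\rightarrow\infty$,
\begin{equation}
\dim T_{k}^{(g)}(m)\sim e^{\Phi}\,V_{g}
\qquad\mbox{and}\qquad
\frac{\dim T_{k}^{(g+1)}(m)}{\dim T_{k}^{(g)}(m)}\sim\Big(\frac{2g}{A}\Big)^{2}.
\label{mainformula}
\end{equation}
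In particular $\dim T_{k}^{(g)}(m)=(2g)!\,A^{-2g}e^{o(g)}$. If $k>11m+2$ then
also
\begin{equation}
\frac{\dim T_{k}^{(g)}(m+1)}{\dim T_{k}^{(g)}(m)}\longrightarrow e^{-\varrho(a)}.
\label{proportion}
\end{equation}
\end{theorem}

For example, in weight $14$ we have $b^{2}=1/2$ and $A=16/3$, so that raising
the genus by one multiplies $\dim T_{14}^{(g)}(2)$ by about $9g^{2}/64$. There
are no nonzero Siegel modular forms of this weight once $g>28$.

\begin{corollary}
\label{all} For every $k\geq14$, the space of all Teichm\"uller modular forms
of weight $k$ satisfies
\[
\log\dim T_{k}^{(g)}(0)=2g\log g+O(g).
\]
\end{corollary}

\medskip The quantities in the theorem have a history in physics. Maloney
\cite{Ma} proposed to count states of three dimensional gravity by sections of
line bundles on moduli space, and estimated their number at large $c$ from
Weil--Petersson volumes. Eberhardt \cite{E} found the class $\Theta$ in the
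index formula for these bundles. Its integrals are the `quantum volumes' of
Collier, Eberhardt, M\"uhlmann and Rodriguez \cite{CEMR}, who identified their
spectral curve and predicted the constant $A$ by an instanton calculation. We
prove the growth of $V_{g}$ by adapting the method that Mirzakhani \cite{Mi}
and Mirzakhani and Zograf \cite{MZ} developed for Weil--Petersson volumes.

\medskip The main difficulty is that $V_{g}$ is not an Euler characteristic.
The Riemann--Roch formula also has terms from every boundary stratum and from
every locus of curves with automorphisms. For fixed $g$ the latter are of lower
order in $k$. For fixed $k$ there is no such hierarchy, the number of terms
grows faster than exponentially with $g$, and they have no definite sign. We
show that exactly one family of corrections survives, the one from irreducible
nodal curves, and that it sums to the factor $e^{\Phi}$. Formula
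(\ref{proportion}) can be read as an analog, at finite central charge, of the
Poisson law of Mirzakhani and Petri \cite{MP} for short geodesics.

\medskip In Section 2 we reduce the theorem to the computation of an Euler
characteristic and expand its untwisted part as a sum over graphs. Section 3
treats the integrals attached to the vertices. In Section 4 we bound the
contribution of curves with automorphisms by a second sum over graphs, and in
Section 5 we carry out the summation. Theorem \ref{main} and its consequences
for VOAs are deduced in Section 6. Section 7 describes what remains open.

\section{The Riemann--Roch formula on the moduli space of curves}

From now on $k\geq13$ and $m$ are fixed integers, $g\geq4$, and
$L=k\lambda-m\delta$. The letter $C$ denotes a positive constant depending only
on $k$ and $m$, which may change from one occurrence to the next.

\subsection{Tautological classes}

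We refer to \cite{ACG} for the moduli stack $\Mb_{h,n}$ and the classes
$\lambda,\delta,\psi_{i},\kappa_{j}$ on it. We call $\nu=2h-2+n>0$ the
\emph{size} of $(h,n)$. Note that $n\leq3\nu$ and
$\dim\Mb_{h,n}\leq3\nu/2$. We have
\begin{equation}
12\lambda=\kappa_{1}-\sum_{i}\psi_{i}+\delta.  \label{Mumford}
\end{equation}
The logarithmic cotangent bundle $Q$ has fibre
$H^{0}(\omega^{2}(\sum p_{i}))$, and there is an exact sequence
\begin{equation}
0\rightarrow\Omega^{1}\rightarrow Q\rightarrow\bigoplus_{D}\mathcal{O}_{D}
\rightarrow0,  \label{residue}
\end{equation}
where $D$ runs over the local branches of the boundary, one for each node.

A stable graph $\Gamma$ determines a gluing map
$\xi_{\Gamma}:\Mb_{\Gamma}=\prod_{v}\Mb_{h_{v},n_{v}}\rightarrow\Mb_{h,n}$. The
sizes of the vertices add up to $\nu$, and $\kappa_{j}$ pulls back to the sum of
the classes $\kappa_{j}$ of the vertices. An edge has two cotangent classes
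$\psi,\psi^{\prime}$, and the conormal line of its branch has class
$u=\psi+\psi^{\prime}$. For a power series $\vartheta(\psi,\psi^{\prime})$ we
write $\sum_{D}[D]\vartheta$ for the sum of
$\xi_{\Gamma\ast}\vartheta/|\Aut\,\Gamma|$ over graphs with one edge. The
self-intersection formula gives the standard identity (cf. \cite{JPPZ})
\begin{equation}
\exp\Big(\sum_{D}[D]\vartheta\Big)=\sum_{\Gamma}\frac{1}{|\Aut\,\Gamma|}
\,\xi_{\Gamma\ast}\prod_{\mathrm{edges}}\frac{1-e^{-u\vartheta}}{u}.
\label{expo}
\end{equation}
It remains valid on a finite flat cover of $\Mb_{h,n}$, where $\vartheta$ may
depend in a locally constant way on $D$.

We use Chiodo's formula \cite{Ch}. If $\mathcal{L}$ is an $r$th root of
$\omega_{\log}^{s}(-\sum a_{i}p_{i})$ on the universal curve over such a cover,
then
\begin{eqnarray}
(j+1)!\,\ch_{j}(R\pi_{\ast}\mathcal{L})&=&B_{j+1}\Big(\frac{s}{r}\Big)\kappa_{j}
-\sum_{i}B_{j+1}\Big(\frac{a_{i}}{r}\Big)\psi_{i}^{j}  \notag\\
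&&+\sum_{D}[D]\,B_{j+1}\Big(\frac{q_{D}}{r}\Big)
\frac{\psi^{j}-(-\psi^{\prime})^{j}}{\psi+\psi^{\prime}}.  \label{Chiodo}
\end{eqnarray}
Here all classes are pulled back from $\Mb_{h,n}$, and $0\leq q_{D}<r$ is the
locally constant multiplicity of $\mathcal{L}$ at the node.

Finally, $\kappa$ classes may be traded for extra marked points \cite{KMZ}. If
$f(z)=\exp(-\sum_{j\geq1}s_{j}z^{j})$ and $T(z)=z(1-f(z))$ then
\begin{equation}
\int_{\Mb_{h,n}}e^{\sum s_{j}\kappa_{j}}\prod_{i=1}^{n}\psi_{i}^{d_{i}}
=\sum_{l\geq0}\frac{1}{l!}\int_{\Mb_{h,n+l}}\prod_{i=1}^{n}\psi_{i}^{d_{i}}
\prod_{i=n+1}^{n+l}T(\psi_{i}).  \label{shift}
\end{equation}

\subsection{A vanishing theorem}

\begin{proposition}
\label{vanishing} If $m\geq2$ and $k>11m-9$ then
$\dim T_{k}^{(g)}(m)=\chi(\Mb_{g},L)$.
\end{proposition}

\proof The canonical class of the stack is $K=13\lambda-2\delta$. Thus $L=K+H$
with
\[
H=(k-11m+9)\lambda+(m-2)(11\lambda-\delta).
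\]
The class $\lambda$ is nef and big, and $11\lambda-\delta$ is nef \cite{CH}.
Hence $H$ is nef and big. The direct image of $L$ on the coarse moduli space
$\overline{M}_{g}$ has the same cohomology as $L$. It is the sheaf of a Weil
divisor of class $K_{\overline{M}_{g}}+\epsilon\Delta_{1}+H$, where
$\Delta_{1}$ is the divisor of elliptic tails and $\epsilon$ is $0$ or $1/2$.
The pair $(\overline{M}_{g},\epsilon\Delta_{1})$ is klt, so the higher
cohomology vanishes by the Kawamata--Viehweg theorem \cite{KM}. \ \ $\square$

\subsection{Graphical expansion of the untwisted sector}

A \emph{sector} $\mathcal{S}$ is a connected component of the inertia stack of
$\Mb_{g}$. Its points are pairs $(X,\gamma)$ consisting of a stable curve and an
automorphism. If $W$ is a bundle on $\mathcal{S}$ on which $\gamma$ acts, with
eigenvalues $\zeta$ and corresponding Chern roots $w$, put
\[
\ch_{\gamma}(W)=\sum\zeta e^{w},\qquad
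\Td_{\gamma}(W)=\prod_{\zeta=1}\frac{w}{e^{w}-1}
\prod_{\zeta\neq1}\frac{1}{1-\zeta e^{w}}.
\]
The Riemann--Roch theorem for stacks \cite{Ka}, \cite{T} reads
\begin{equation}
\chi(\Mb_{g},L)=\sum_{\mathcal{S}}\int_{\mathcal{S}}
\ch_{\gamma}(L)\,\Td_{\gamma}(\Omega^{1}).  \label{RR}
\end{equation}
The sector with $\gamma=1$ is \emph{untwisted}, and the others are
\emph{twisted}. We compute the untwisted integrand (cf. \cite{E}), allowing
marked points for later use. Set
\begin{equation}
E(u)=\frac{1}{u}-\frac{e^{au}}{e^{u}-1}
=-\sum_{j\geq0}\frac{B_{j+1}(a)}{(j+1)!}\,u^{j}.  \label{edge}
\end{equation}

\begin{lemma}
\label{untwisted} On $\Mb_{h,n}$ we have
\[
\ch(L)\,\Td_{1}(\Omega^{1})=e^{-(\beta+1/2)\sum\psi_{i}}
\sum_{\Gamma}\frac{1}{|\Aut\,\Gamma|}\,\xi_{\Gamma\ast}
\Big(\prod_{\mathrm{vertices}}\Theta\prod_{\mathrm{edges}}E(u)\Big).
\]
\end{lemma}

\proof By (\ref{Chiodo}) with $r=1$, $s=2$, $a_{i}=1$, we have
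$\ch_{1}(Q)=13\lambda-\delta+\sum\psi_{i}$ and $\ch_{j}(Q)=\kappa_{j}/j!$ for
even $j\geq2$. Moreover
\[
\log\Td_{1}(Q)=-\frac{1}{2}\ch_{1}(Q)
-\sum_{j\geq2\ \mathrm{even}}\frac{B_{j}}{j}\ch_{j}(Q),
\]
and (\ref{residue}) gives $\Td_{1}(\Omega^{1})=\Td_{1}(Q)\prod_{D}D/(1-e^{-D})$.
Eliminating $\lambda$ by (\ref{Mumford}), we find that the integrand is
\[
e^{-(\beta+1/2)\sum\psi_{i}}\;\Theta\;\prod_{D}\frac{De^{-aD}}{1-e^{-D}}.
\]
Now apply (\ref{expo}), noting that $D$ restricts to $-u$ on itself.
\ \ $\square$

\section{Integrals of the class $\Theta$}

\subsection{A rough bound}

Let $R\geq1$. We call a power series in one or two variables
\emph{$R$-bounded} if the coefficient of every monomial of degree $j$ has
absolute value at most $j!R^{j+1}$. A product of two $R$-bounded series is
$(2R)^{C}$-bounded. So is the exponential of one without constant term, and so
is $(1-e^{-u\vartheta})/u$ if $\vartheta$ is $R$-bounded. This follows from
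$\prod j_{i}!\leq(\sum j_{i})!$, since a monomial of degree $j$ has at most
$C^{j}$ ordered factorizations into nonconstant monomials.

For a stable graph $\Gamma$, let $I_{\Gamma}(R)$ be the supremum of
\[
\Big|\int_{\Mb_{\Gamma}}\prod_{\mathrm{vertices}}e^{\sum s_{j}\kappa_{j}}
\prod_{\mathrm{legs}\ i}F_{i}(\psi_{i})
\prod_{\mathrm{edges}\ e}F_{e}(\psi,\psi^{\prime})\Big|
\]
over all $R$-bounded series $\sum s_{j}z^{j}$, $F_{i}$ and $F_{e}$.

\begin{lemma}
\label{rough} Summing over the stable graphs of type $(h,n)$, we have
\[
\sum_{\Gamma}\frac{I_{\Gamma}(R)}{|\Aut\,\Gamma|}\leq(2R)^{C\nu}\,\nu!.
\]
\end{lemma}

\proof Aggarwal (\cite{A}, Proposition 1.2) proved that
\[
\prod_{i}(2d_{i}+1)!!\int_{\Mb_{h,n}}\prod_{i}\psi_{i}^{d_{i}}
\leq\Big(\frac{3}{2}\Big)^{n-1}\frac{(6h-5+2n)!!}{24^{h}\,h!},
\]
and the right side is at most $C^{\nu}\nu!$. Apply (\ref{shift}) at a vertex of
size $\nu_{v}$. Since $T(z)=O(z^{2})$, at most $3\nu_{v}/2$ points are added.
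So at most $C^{\nu_{v}}$ monomials occur, each with a coefficient of absolute
value at most $(2R)^{C\nu_{v}}\prod d_{i}!/l!$. (On the edges we use
$(d+d^{\prime})!\leq2^{d+d^{\prime}}d!\,d^{\prime}!$.) As
$(\nu_{v}+l)!/l!\leq2^{\nu_{v}+l}\nu_{v}!$, we obtain
$I_{\Gamma}(R)\leq(2R)^{C\nu}\prod_{v}\nu_{v}!$.

Consider graphs with $P$ vertices and $J$ edges, and label the vertices.
Suppose that vertex $i$ has genus $h_{i}$, carries $l_{i}$ legs and has $n_{i}$
half-edges belonging to edges. There are at most $C^{\nu}$ choices of these
numbers, and each choice contributes at most
\[
\frac{n!\,(2J-1)!!}{P!}\prod_{i}\frac{\nu_{i}!}{l_{i}!\,n_{i}!}
\]
to $\sum_{\Gamma}\prod_{v}\nu_{v}!/|\Aut\,\Gamma|$. Let $h_{0}=J-P+1$ be the
first Betti number. Then $(2J-1)!!\leq4^{J}h_{0}!\,P!$ and
$\nu_{i}!\leq3^{\nu_{i}+2}(2h_{i})!\,l_{i}!\,n_{i}!$. The contribution is
therefore at most $C^{\nu}n!\,h_{0}!\,(2h-2h_{0})!\leq C^{\nu}(\nu+2)!$.
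\ \ $\square$

\subsection{Recursion relations}

For the class $\Theta$, the series $f(z)=\sum f_{j}z^{j}$ of (\ref{shift}) is
\[
f(z)=e^{-\beta z}\,\frac{\sinh(z/2)}{z/2}=\int_{\beta-1/2}^{\beta+1/2}e^{-sz}ds.
\]
Put $p=1/(b\sqrt{2})$ and $q=b/\sqrt{2}$, so that $(p\pm q)^{2}=2\beta\pm1$.
Then
\begin{equation}
y(x)=\sum_{j\geq0}\frac{f_{j}x^{2j+1}}{(2j+1)!!}
=\int_{\beta-1/2}^{\beta+1/2}\frac{\sin(x\sqrt{2s})}{\sqrt{2s}}\,ds
=\frac{2\sin(px)\sin(qx)}{x}.  \label{curve}
\end{equation}
The first positive zero of $y$ is $x_{0}=\pi/p=\sqrt{2}\pi b$, and it is simple
because $b<1$. Define
\[
W_{h,n}(d_{1},\ldots,d_{n})=\prod_{i}\frac{(2d_{i}+1)!!}{x_{0}^{2d_{i}}}
\int_{\Mb_{h,n}}\Theta\prod_{i}\psi_{i}^{d_{i}},\qquad
V_{h,n}=W_{h,n}(0,\ldots,0).
\]
These are understood to vanish if $(h,n)$ is unstable or an argument is
negative.

The Witten--Kontsevich theorem \cite{W}, \cite{Ko}, combined with
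(\ref{shift}), gives three relations. Fix $\mathbf{d}=(d_{2},\ldots,d_{n})$. The
Virasoro constraints \cite{DVV} become
\begin{equation}
\sum_{j\geq0}\frac{f_{j}x_{0}^{2j}}{(2j+1)!!}\,W_{h,n}(d+j,\mathbf{d})=R_{d}
\qquad(d\geq0),  \label{Virasoro}
\end{equation}
where
\begin{eqnarray*}
R_{d}&=&\frac{1}{x_{0}^{2}}\sum_{i=2}^{n}(2d_{i}+1)\,
W_{h,n-1}(d_{2},\ldots,d_{i}+d-1,\ldots,d_{n})\\
&&+\frac{1}{2x_{0}^{4}}\sum_{i+j=d-2}\Big(W_{h-1,n+1}(i,j,\mathbf{d})\\
&&\qquad\qquad+\sum_{\substack{h_{1}+h_{2}=h\\ I\sqcup I^{\prime}=\{2,\ldots,n\}}}
W_{h_{1},|I|+1}(i,\mathbf{d}_{I})\,
W_{h_{2},|I^{\prime}|+1}(j,\mathbf{d}_{I^{\prime}})\Big).
\end{eqnarray*}
The exceptions are the initial values $R_{0}=1$ for $(h,n)=(0,3)$,
$\mathbf{d}=0$, and $R_{1}=1/(8x_{0}^{2})$ for $(h,n)=(1,1)$. The dilaton
equation becomes
\begin{equation}
\nu\,V_{h,n}=\sum_{j\geq0}\frac{f_{j}x_{0}^{2j+2}}{(2j+3)!!}\,
W_{h,n+1}(j+1,0,\ldots,0),  \label{dilaton}
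\end{equation}
and the KdV equation becomes
\begin{equation}
4x_{0}^{2}\,W_{h,n+2}(1,0,\ldots,0)=V_{h-1,n+4}
+6\sum_{\substack{h_{1}+h_{2}=h\\ I\sqcup I^{\prime}=\{1,\ldots,n\}}}
V_{h_{1},|I|+2}\,V_{h_{2},|I^{\prime}|+2}.  \label{KdV}
\end{equation}

The coefficients $f_{j}$ alternate in sign. We remove the signs by means of two
expansions which follow from (\ref{curve}):
\begin{eqnarray*}
\frac{x}{y(x)}&=&\frac{px}{\sin px}\cdot\frac{qx}{\sin qx}
=\sum_{j\geq0}\alpha_{j}\Big(\frac{x}{x_{0}}\Big)^{2j},\\
\frac{1}{y(x)}\int_{0}^{x}t\,y(t)\,dt&=&\frac{qx\cot qx-px\cot px}{p^{2}-q^{2}}
=\sum_{j\geq1}\gamma_{j}\Big(\frac{x}{x_{0}}\Big)^{2j}.
\end{eqnarray*}
By the product formula for the sine, the first function is
$(1-x^{2}/x_{0}^{2})^{-1}$ times a series with nonnegative coefficients which
converges at $x_{0}$. The second is expanded by Euler's formula for the
cotangent. We find
\begin{equation}
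1=\alpha_{0}\leq\alpha_{1}\leq\cdots\rightarrow\frac{2\pi b^{2}}{\sin\pi b^{2}},
\qquad
0<\gamma_{j}=\frac{2\zeta(2j)(1-b^{4j})}{p^{2}-q^{2}}
\rightarrow\frac{4b^{2}}{1-b^{4}}.  \label{coefficients}
\end{equation}
All sums in (\ref{Virasoro}) are finite, and inverting it gives
\begin{equation}
W_{h,n}(d,\mathbf{d})=\sum_{j\geq d}\alpha_{j-d}R_{j}.  \label{inverse}
\end{equation}
Now let $(h,n)$ be stable, and take the $R_{j}$ that belong to $(h,n+1)$ and
$\mathbf{d}=0$. Then $R_{0}=0$. Substituting (\ref{inverse}) in (\ref{dilaton}),
we obtain
\begin{equation}
V_{h,n+1}=\sum_{j\geq1}\alpha_{j}R_{j},\qquad
\nu\,V_{h,n}=\sum_{j\geq1}\gamma_{j}R_{j}.  \label{pair}
\end{equation}

\begin{lemma}
\label{uniform} For all stable $(h,n)$ we have $V_{h,n}>0$, and

(a) $0\leq W_{h,n}(d_{1},\ldots,d_{n})\leq V_{h,n}\leq C^{\nu}\nu!$;

(b) $C^{-1}\nu\,V_{h,n}\leq V_{h,n+1}\leq C\nu\,V_{h,n}$;

(c) $V_{h-1,n+2}\leq C\,V_{h,n}$, and the sum in (\ref{KdV}) is at most
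$C\,V_{h,n+2}$.
\end{lemma}

\proof Induction on the size in (\ref{inverse}) shows that all $R_{j}$ and
$W_{h,n}$ are nonnegative. Since the $\alpha_{j}$ increase, $W_{h,n}$ is
nonincreasing in its first argument, and by symmetry in each argument. Together
with Lemma \ref{rough} this gives (a). Part (b) follows from (\ref{pair}) and
(\ref{coefficients}). By (\ref{KdV}) and (a), both terms on the right of
(\ref{KdV}) are at most $CV_{h,n+2}$. Removing two points by (b) gives the first
inequality in (c). Positivity follows from (b), (c) and $V_{0,3}=1$.
\ \ $\square$

\medskip For $\nu\geq1$ let $U_{\nu}$ be the number $V_{h,n}$ of size $\nu$ with
$n\in\{0,1\}$. In particular $U_{2g-2}=V_{g}$. Parts (b) and (c) give
$U_{\nu}\leq CU_{\nu+1}/\nu$. Since $\nu!/(\nu-M)!\geq(\nu/3)^{M}$, we conclude
that
\begin{equation}
V_{h,n}\leq C^{n}U_{\nu},\qquad
U_{\nu-M}\leq(C/\nu)^{M}\,U_{\nu}\quad(0\leq M<\nu).  \label{U}
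\end{equation}

\subsection{Large genus limits}

\begin{proposition}
\label{limits} For fixed $n$ and $d_{1},\ldots,d_{n}$, as $h\rightarrow\infty$,
\[
(a)\ \ \frac{W_{h,n}(d_{1},\ldots,d_{n})}{V_{h,n}}\rightarrow1,\qquad
(b)\ \ \frac{V_{h,n+1}}{2h\,V_{h,n}}\rightarrow\frac{2x_{0}}{A},\qquad
(c)\ \ \frac{V_{h-1,n+2}}{V_{h,n}}\rightarrow4x_{0}^{2}.
\]
Consequently $V_{g+1}/V_{g}\sim(2g/A)^{2}$ and
$U_{\nu}=\nu!\,A^{-\nu}e^{o(\nu)}$.
\end{proposition}

\proof We first show that $R_{j}=o(V_{h,n})$ for fixed $j$ and $\mathbf{d}$. By
Lemma \ref{uniform}, the terms of $R_{j}$ which are linear in $W$ are
$O(V_{h,n}/h)$. The others are bounded by a constant multiple of
\[
\sum V_{h_{1},|I|+1}\,V_{h_{2},|I^{\prime}|+1}.
\]
The sizes $\nu_{1},\nu_{2}$ of the two factors add up to $\nu-1$. Fix $K\geq1$.
If $\nu_{1},\nu_{2}\geq K$, add one point to each factor using Lemma
\ref{uniform}(b), and then use part (c) of that lemma. These terms total
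$O(V_{h,n+1}/(Kh))=O(V_{h,n}/K)$, with a constant independent of $K$. There are
boundedly many other terms. In each of them one factor is bounded, and the other
is $O(V_{h,n}/h)$: add points until its size is $\nu$, and then raise its genus
to $h$. As $K$ is arbitrary, $R_{j}=o(V_{h,n})$.

By (\ref{inverse}), with $\alpha_{-1}=0$,
\[
W_{h,n}(d,\mathbf{d})-W_{h,n}(d+1,\mathbf{d})
=\sum_{j\geq d}(\alpha_{j-d}-\alpha_{j-d-1})R_{j}.
\]
The coefficients tend to zero and $\sum R_{j}\leq V_{h,n}$, so the difference is
$o(V_{h,n})$. This proves (a). Likewise, (\ref{pair}) shows that
$V_{h,n+1}/(\nu V_{h,n})$ tends to
$\lim\alpha_{j}/\gamma_{j}=\pi(1-b^{4})/(2\sin\pi b^{2})=2x_{0}/A$. This proves
(b).

Now put $v_{h}=A^{2h}V_{h,2}/(2h)!$. By (a), (b) and the case $n=0$ of
(\ref{KdV}),
\begin{equation}
v_{h}=(1+o(1))\,v_{h-1}+\varepsilon_{h},\qquad
0\leq\varepsilon_{h}\leq C\sum_{1\leq i\leq h/2}\binom{2h}{2i}^{-1}v_{i}\,v_{h-i}.
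\label{vrec}
\end{equation}
In particular $v_{h}\geq e^{-o(h)}$ and $v_{h-i}\leq C^{i}v_{h}$. Also
$v_{i}\leq C^{i}$ by Lemma \ref{uniform}(a), and
$\binom{2h}{2i}\geq(h/i)^{2i}$. Hence, for a small fixed $\eta>0$, the terms with
$i\leq\eta h$ total $o(v_{h})$. Let $\omega=\limsup v_{h}^{1/h}$, so that
$1\leq\omega<\infty$. For $i>\eta h$ the binomial coefficient is at least
$4^{\eta h}$, so the remaining terms total $O(\omega_{1}^{h})$ for some
$\omega_{1}<\omega$. Thus
\[
v_{h}=(1+o(1))\,v_{h-1}+O(\omega_{1}^{h}).
\]
This forces $\omega\leq\max(1,\omega_{1})$, whence $\omega=1$ and
$\omega_{1}<1$. The error term is therefore $o(v_{h})$, and
$v_{h}/v_{h-1}\rightarrow1$. Part (c) and the last two assertions now follow
from (b). \ \ $\square$

\section{The twisted sectors}

In this section we bound all terms of (\ref{RR}) except those from one-vertex
graphs in the untwisted sector. Put $N=2g-2$. We consider connected graphs in
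which every vertex carries a genus $h\geq0$ and a size $\nu\geq1$, the sizes add
up to $N$, and every vertex is declared \emph{plain} or \emph{twisted}. A vertex
of valence $n$ is subject to a condition, and is given a weight $w$, as follows:
\begin{equation}
\begin{array}{lll}
\mbox{plain:}&2h-2+n=\nu,&w=C^{n}V_{h,n},\\[2pt]
\mbox{twisted:}&2h-2+n\leq\nu/2,&w=C^{\nu}\,(2h)!\,n!.
\end{array}
\label{weights}
\end{equation}
Let $\mathcal{E}_{g}$ be the sum of $\prod_{v}w_{v}/|\Aut\,\Gamma|$ over all such
graphs, other than those whose only vertex is plain.

\begin{proposition}
\label{error} For a suitable constant $C$ in (\ref{weights}),
\[
\Big|\chi(\Mb_{g},L)-\sum_{J=0}^{g}\frac{1}{2^{J}J!}\int_{\Mb_{g-J,2J}}\Theta
\prod_{i=1}^{J}E(\psi_{2i-1}+\psi_{2i})\Big|\leq\mathcal{E}_{g}.
\]
\end{proposition}

The proof occupies the rest of the section. The description of sectors by
quotient graphs is also used by Givental \cite{Gi}. What we need here is an
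estimate which is uniform in the genus and in the order of the automorphism.

\subsection{Quotient graphs}

Let $(X,\gamma)$ be a general point of a sector $\mathcal{S}$. A \emph{vertex}
$v$ is a $\gamma$-orbit of irreducible components of $X$, say of length $\ell$.
Let $X_{v}$ be the normalization of one of them, marked at the preimages of the
nodes. Let $r$ be the order of $\gamma^{\ell}$ on $X_{v}$, let $o_{v}=\ell r$,
and let $\nu_{v}$ be $\ell$ times the size of $X_{v}$. The $\nu_{v}$ add up to
$N$. We call $v$ plain if $o_{v}=1$ and twisted otherwise. A twisted sector has
at least one twisted vertex.

An orbit of nodes is an \emph{edge} if its branches form two orbits, and is
\emph{folded} if they form one. The stabilizer of a node acts nontrivially on the
smoothing parameter, since otherwise the orbit could be smoothed within
$\mathcal{S}$. In particular, no edge has two plain ends.

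Let the quotient $X_{v}/\langle\gamma^{\ell}\rangle$ have genus $h$. It has $n$
special points which are ends of edges, and $n^{\prime}$ further special points,
namely the images of folded nodes and the remaining branch points. Put
$\mu_{v}=2h-2+n+n^{\prime}$. The Riemann--Hurwitz formula gives
\[
\frac{\nu_{v}}{o_{v}}\geq2h-2+n+\frac{n^{\prime}}{2},
\]
and $\nu_{v}/o_{v}\geq1/42$ by Hurwitz's bound for hyperbolic orbifolds. Hence
$\mu_{v}\leq2\nu_{v}/o_{v}+2$, and a twisted vertex satisfies
\begin{equation}
2h-2+n\leq\nu_{v}/2,\qquad o_{v}\,\mu_{v}\leq86\,\nu_{v}.  \label{RH}
\end{equation}
We call a factor \emph{harmless} at $v$ if it is at most $\exp(Co_{v}\mu_{v})$,
and hence at most $C^{\nu_{v}}$. Examples are $(2o_{v})^{C\mu_{v}}$, and the
product of a factor $e^{Co_{v}}$ for each of the at most $3\mu_{v}$ special
points.

Let $Y_{v}$ be the stack of connected admissible $\mathbb{Z}/r$-covers of
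$(n+n^{\prime})$-pointed curves of genus $h$ \cite{ACV}, with given monodromies
and with a chosen point above each marked point. It is finite and flat over
$\Mb_{h,n+n^{\prime}}$. Its degree, even when summed over all monodromies, is at
most $r^{2(h+n+n^{\prime})}$, which is harmless. If $r_{i}$ is the ramification
index over the $i$th point, the cotangent class upstairs is $\psi_{i}/r_{i}$.

Take $\ell$ cyclically permuted copies of each cover, glue them equivariantly
according to the graph, and stabilize. There are at most $o_{v}$ choices for
each half-edge at $v$, which is again harmless. For the choices in which no
orbit of nodes can be smoothed, each component of $\prod_{v}Y_{v}$ maps
generically finitely onto a sector. Suppose that the $P$ vertices and the
special points are labelled in all possible ways. Then each sector is covered
with total degree at least $P!\prod_{v}n_{v}!\,n_{v}^{\prime}!$. We may therefore
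bound the twisted part of (\ref{RR}) by summing the absolute values of the
integrals over the components of $\prod_{v}Y_{v}$, with the usual factor
$1/|\Aut\,\Gamma|$ for the quotient graph and a factor $1/n_{v}^{\prime}!$ at each
vertex.

On $\prod_{v}Y_{v}$ the bundle $\Omega^{1}$ is, in equivariant $K$-theory, the sum
of the cotangent bundles belonging to the components of $X$ and of the conormal
lines of the nodes. Similarly $L$ is the product of the bundles $L$ of the
components and of the $m$th powers of the conormal lines. So the integrand is, up
to a root of unity, a product with one factor for each vertex and one for each
orbit of nodes. We have $\prod_{\xi^{\ell}=\zeta}(1-\xi e^{w})=1-\zeta e^{\ell w}$.
Thus, up to a constant of absolute value at most $1$, the factor of an orbit of
length $\ell$ is obtained by taking the factor of one member with respect to
$\gamma^{\ell}$ and multiplying its terms of degree $j$ by $\ell^{j}$.

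\subsection{Edges and plain vertices}

Consider an edge between $v$ and $v^{\prime}$, given by an orbit of $\ell_{e}$
nodes. The ramification indices at its ends are $r_{1}=o_{v}/\ell_{e}$ and
$r_{2}=o_{v^{\prime}}/\ell_{e}$. Its factor is
\[
\frac{e^{mz}}{1-\zeta e^{z}},\qquad
z=\ell_{e}\Big(\frac{\psi}{r_{1}}+\frac{\psi^{\prime}}{r_{2}}\Big),
\]
where $\zeta\neq1$ and $\zeta^{r_{1}r_{2}}=1$. This function of $z$ is bounded by
$Cr_{1}r_{2}$ on a disk of radius $1/(Cr_{1}r_{2})$. By Cauchy's estimate, the
coefficient of $\psi^{d}\psi^{\prime\,d^{\prime}}$ is at most
\begin{equation}
C\,o_{v}\,o_{v^{\prime}}\,(Co_{v^{\prime}})^{d}\,(Co_{v})^{d^{\prime}}.
\label{edgebound}
\end{equation}
In the same way, a folded orbit at $v$ contributes a $(2o_{v})^{C}$-bounded series
in the class $\psi$ of its special point.

If $v$ is twisted, we use $(Co_{v^{\prime}})^{d}\leq d!\,e^{Co_{v^{\prime}}}$. The
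factor $d!$ stays with $\psi^{d}$ at $v$. The factor $e^{Co_{v^{\prime}}}$ is
charged to the other end of the edge, where it is harmless if $v^{\prime}$ is
twisted and is a constant if $v^{\prime}$ is plain.

If $v$ is plain, then $Y_{v}=\Mb_{h,n}$ and its factor is given by Lemma
\ref{untwisted}. This replaces $v$ by a sum over graphs with plain vertices. At
each new vertex Lemma \ref{uniform}(a) gives
\[
\Big|\int\Theta\prod_{i}\psi_{i}^{d_{i}}\Big|\leq
V_{h,n}\prod_{i}\frac{x_{0}^{2d_{i}}}{(2d_{i}+1)!!}.
\]
The coefficient of $\psi^{d}\psi^{\prime\,d^{\prime}}$ in $E(u)$ is at most
$C^{d+d^{\prime}+1}$. Hence, on summing over exponents, each half-edge of a new edge
costs a constant. A half-edge leading to a twisted vertex $v^{\prime}$ costs
\[
\sum_{d\geq0}\frac{(Co_{v^{\prime}})^{d}x_{0}^{2d}}{(2d+1)!!}\leq e^{Co_{v^{\prime}}},
\]
which we charge to $v^{\prime}$. So plain vertices have the weight stated in
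(\ref{weights}). This applies also to the untwisted sector, whose one-vertex
graphs give the sum displayed in Proposition \ref{error}.

\subsection{Twisted vertices}

Let $v$ be twisted, and write $o=o_{v}$ and $\mu=\mu_{v}$. We first put its factor
in a form to which Lemma \ref{rough} applies.

The fibre of $Q$ consists of the sections of the pull-back of
$\omega_{\log}^{2}$ from the quotient curve which vanish to order one at the
marked points of $X_{v}$ and to order two at the other ramification points. Its
eigenbundles $Q_{0},\ldots,Q_{r-1}$ under $\gamma^{\ell}$ are therefore direct
images of $r$th roots of bundles $\omega_{\log}^{2r}(-\sum a_{i}p_{i})$ with
$0\leq a_{i}\leq2r$. There are no higher direct images, and each $Q_{i}$ has rank
at most $C\mu$.

Let $\zeta=e^{2\pi i/r}$. The constant term of $\Td_{\gamma}(Q)$ is
$\prod_{i\neq0}(1-\zeta^{i})^{-\mathrm{rank}\,Q_{i}}$. The numbers
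$|1-\zeta^{i}|$ are at most $2$ and have product $r$, so those which are less
than $1$ have product at least $2^{-r}$. The constant term is thus at most
$2^{Cr\mu}$ in absolute value, which is harmless. After dividing by it,
$\log\Td_{\gamma}(Q)$ is a linear combination of the classes $\ch_{j}(Q_{i})$,
$j\geq1$. By Cauchy's estimate the coefficients are at most $j!\,(Cr)^{j}$. These
classes are given by (\ref{Chiodo}), and $|B_{j+1}(x)|\leq C(j+1)!$ for
$0\leq x\leq2$.

Next consider the cokernel in (\ref{residue}). Let $D$ be a branch of the
boundary of $\Mb_{h,n+n^{\prime}}$, pulled back to $Y_{v}$. It gives rise to one
orbit of at most $r$ nodes on the stable model of the cover. If the cover has
ramification index $\rho$ at the node, then the smoothing parameter upstairs cuts
out $D/\rho$. The only exception is a rational tail carrying just two branch
points of order two, neither of which lies under a marked point of $X_{v}$. The
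components over such a tail are contracted, and the smoothing parameter cuts out
$2D$. In either case the orbit contributes $z/(1-e^{-z})$ with $z=tD$ and
$0<t\leq2o$.

This also expresses the class $\delta$ of the cover as a combination of the $D$
with coefficients at most $2r$. The class $\kappa_{1}$ of the cover is
$r\kappa_{1}-\sum rr_{i}^{-2}\psi_{i}$, the sum being over the branch points which
do not lie under marked points. So (\ref{Mumford}) writes $c_{1}(L)$ in terms of
$\kappa_{1}$, the $\psi_{i}$ and the $D$, with coefficients at most $Cr$.

Altogether, the factor of $v$ is a harmless constant times
\[
\exp\Big(\sum_{j\geq1}s_{j}\kappa_{j}+\sum_{i}F_{i}(\psi_{i})
+\sum_{D}[D]\vartheta_{D}\Big),
\]
where $F_{i}(0)=0$ and all the series are $(2o)^{C}$-bounded. Multiply this by the
series of the folded orbits and by a monomial $\prod d_{i}!\,\psi_{i}^{d_{i}}$
coming from the edges. At most $C^{\mu}$ such monomials can contribute. Expand by
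(\ref{expo}) and push forward to $\Mb_{h,n+n^{\prime}}$. The edge series are
locally constant over each stratum, so the term of a stable graph $\Gamma$ is at
most $\deg(Y_{v})\,I_{\Gamma}((2o)^{C})/|\Aut\,\Gamma|$ in absolute value. By
Lemma \ref{rough}, the integral is at most a harmless factor times $\mu!$.

Finally we divide by $n^{\prime}!$ and use
$\mu!\leq3^{\mu+2}(2h)!\,n!\,n^{\prime}!$. For given $\nu_{v}$, the number of
triples $(\ell,r,n^{\prime})$ is bounded by a polynomial in $\nu_{v}$, by
(\ref{RH}). Summing over them gives the weight $C^{\nu}(2h)!\,n!$ of
(\ref{weights}). This completes the proof of Proposition \ref{error}.
\ \ $\square$

\section{Summation over graphs}

\begin{proposition}
\label{negligible} We have $\mathcal{E}_{g}=O(V_{g}/g)$.
\end{proposition}

\proof For $t\geq0$, let $\phi_{\nu}^{\mathrm{pl}}(t)$ and
$\phi_{\nu}^{\mathrm{tw}}(t)$ be the sums of $w\,t^{n}/n!$ over the plain and the
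twisted vertex types $(h,n)$ of size $\nu$. We claim that
\begin{eqnarray}
\phi_{\nu}^{\mathrm{pl}}(t)&\leq&U_{\nu}\,e^{Ct},  \label{phi1}\\
\phi_{\nu}^{\mathrm{pl}}(t)&\leq&C^{\nu}(1+t)^{2}(\nu+t)^{\nu},  \label{phi2}\\
\phi_{\nu}^{\mathrm{tw}}(t)&\leq&C^{\nu}(1+t)^{2}(\nu+t)^{\nu/2}.  \label{phi3}
\end{eqnarray}
The first inequality follows from (\ref{U}). The second follows from
$V_{h,n}\leq C^{\nu}\nu!$ and
$(\nu+2)!\sum_{n\leq\nu+2}t^{n}/n!\leq(\nu+2+t)^{\nu+2}$. For the third, note that
$(2h)!\,t^{n}\leq(3\nu+t)^{2h+n}$ and $2h+n\leq\nu/2+2$.

The number of ways of pairing $n$ half-edges is at most $\mathbb{E}\,t^{n}$, where
$t$ is the absolute value of a standard Gaussian variable. Dropping the condition
of connectedness, we get
\[
\mathcal{E}_{g}\leq\sum_{P\geq1}\frac{1}{P!}\sum\mathbb{E}
\prod_{i=1}^{P}\phi_{\nu_{i}}^{\ast_{i}}(t).
\]
The inner sum is over $\nu_{1}+\cdots+\nu_{P}=N$ and
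$\ast_{i}\in\{\mathrm{pl},\mathrm{tw}\}$, omitting the term with a single plain
vertex.

Fix a small $\eta>0$, to be chosen below, and assume $N\geq\eta^{-2}$. Call a
vertex \emph{large} if it is plain and has size greater than $\eta N$. Suppose that
there are $j$ large vertices, so that $j<1/\eta$, and that the others have total
size $M$. Put $\sigma=\min(M,\eta N)$. By (\ref{phi2}) and (\ref{phi3}), each
vertex which is not large contributes at most
$C^{\nu}(1+t)^{2}(\sigma+t)^{\nu}$. For a twisted vertex this uses
$\sqrt{N}\leq\eta N$. Summed over their sizes, their kinds and their number
$P^{\prime}\leq M$, these vertices contribute at most
\[
C^{M}(\sigma+t)^{M}\sum_{P^{\prime}\leq M}\frac{(1+t)^{2P^{\prime}}}{P^{\prime}!}
\leq(8C)^{M}(\sigma+t)^{M}e^{(1+t)^{2}/8}.
\]
For the large vertices we use (\ref{phi1}). By the Cauchy--Schwarz inequality,
\[
\mathbb{E}\big[(\sigma+t)^{M}e^{(1+t)^{2}/8+Cjt}\big]\leq
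C_{\eta}(\sigma+\sqrt{2M})^{M}\leq C_{\eta}(3\sigma)^{M}.
\]
Hence there is a constant $C_{1}$, independent of $\eta$, such that
\begin{equation}
\mathcal{E}_{g}\leq C_{\eta}\sum_{(j,M)\neq(1,0)}\
\sum_{\substack{\nu_{1}+\cdots+\nu_{j}=N-M\\ \nu_{i}>\eta N}}
(C_{1}\sigma)^{M}\prod_{i=1}^{j}U_{\nu_{i}}.  \label{reduced}
\end{equation}

Consider first the terms with $j=1$ and $1\leq M\leq\eta N$. By (\ref{U}) they total
at most
\[
U_{N}\sum_{1\leq M\leq\eta N}(C_{2}M/N)^{M},
\]
with $C_{2}$ independent of $\eta$. This is $O(U_{N}/N)$ provided that
$C_{2}\eta\leq1/2$.

For the other terms we use the exact exponential rate in Proposition
\ref{limits}, together with $(N-M)!\leq(3/N)^{M}N!$. Each of them is at most
\[
e^{o(N)}\,U_{N}\,(3AC_{1}\eta)^{M}\,\frac{\prod_{i}\nu_{i}!}{(N-M)!}.
\]
Choose $\eta$ so that also $3AC_{1}\eta\leq1/2$. If $j\geq2$, the last fraction is at
most $2^{-\eta N}$. If $j\leq1$, then $M>\eta N$ and
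$(3AC_{1}\eta)^{M}\leq2^{-\eta N}$. The number of terms in (\ref{reduced}) is bounded
by a polynomial in $N$, so these terms are exponentially small compared with
$U_{N}=V_{g}$. \ \ $\square$

\begin{theorem}
\label{euler} For all fixed integers $k\geq13$ and $m$,
\[
\lim_{g\rightarrow\infty}\frac{\chi(\Mb_{g},\,k\lambda-m\delta)}{V_{g}}=e^{\Phi}.
\]
\end{theorem}

\proof By Propositions \ref{error} and \ref{negligible}, it remains to evaluate the
sum over $J$ in Proposition \ref{error}. Define a linear functional on power series
with at most exponentially growing coefficients by
\[
\Lambda(\psi^{d}\psi^{\prime\,d^{\prime}})
=\frac{2x_{0}^{2}\;x_{0}^{2d+2d^{\prime}}}{(2d+1)!!\,(2d^{\prime}+1)!!}.
\]
By Lemma \ref{uniform}, the $J$th term, with all coefficients of $E$ replaced by their
absolute values, is at most $V_{g}C^{J}/J!$. By Proposition \ref{limits}(a),(c) and
dominated convergence, the $J$th term divided by $V_{g}$ tends to $\Lambda(E)^{J}/J!$,
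and the whole sum divided by $V_{g}$ tends to $e^{\Lambda(E)}$. Now
\[
\Lambda(e^{su})=2x_{0}^{2}\Big(\frac{\sinh(x_{0}\sqrt{2s})}{x_{0}\sqrt{2s}}\Big)^{2}
=\varrho(s),
\]
so that $\Lambda(u^{j})=j!\,\varrho_{j}$. Comparing (\ref{edge}) with
(\ref{constants}), we see that $\Lambda(E)=\Phi$. \ \ $\square$

\section{Dimension formulas and partition functions}

\noindent\textbf{Proof of Theorem \ref{main}.} The first formula in
(\ref{mainformula}) is Proposition \ref{vanishing} combined with Theorem
\ref{euler}. The second formula and the growth rate then follow from Proposition
\ref{limits}. Replacing $m$ by $m+1$ replaces $a$ by $a+1$. Since
$B_{j+1}(a+1)-B_{j+1}(a)=(j+1)a^{j}$, this lowers $\Phi$ by $\varrho(a)$, which gives
(\ref{proportion}). \ \ $\square$

\medskip\noindent\textbf{Proof of Corollary \ref{all}.} For large $g$, Theorem
\ref{main} provides a nonzero element of $T_{14}^{(g)}(2)$. Multiplication by it gives
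the second of the injections
\[
T_{k}^{(g)}(2)\hookrightarrow T_{k}^{(g)}(0)\hookrightarrow T_{k+14}^{(g)}(2).
\]
By Theorem \ref{main}, the logarithm of the dimension of each outer space is
$2g\log g+O(g)$. \ \ $\square$

\medskip We return to VOAs. Let $V$ be a holomorphic VOA of central charge $c$, and let
$M$ be the rank one Heisenberg VOA. By Theorem 1.1 of \cite{CC}, the normalized
partition function
\[
\hat{Z}_{V}^{(g)}=Z_{V}^{(g)}\big/\big(Z_{M}^{(g)}\big)^{c}
\]
is the expansion of an element of $T_{c/2}^{(g)}(0)$. A sewing parameter, whether it
attaches a handle or joins two surfaces, is a local equation for a branch of $\delta$.
So two forms have the same first $m$ terms in every sewing parameter exactly when their
difference lies in $T_{c/2}^{(g)}(m)$. Since $c$ is divisible by $8$, Theorem \ref{main}
with $m=2$ applies to every holomorphic VOA with $c>24$, and we obtain

\begin{corollary}
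Let $V$ be a holomorphic VOA of central charge $c>24$. The Teichm\"uller modular forms
of weight $c/2$ which have the same constant and linear terms as $\hat{Z}_{V}^{(g)}$ in
every sewing parameter form an affine space of dimension
\[
(e^{\Phi}+o(1))\,V_{g}=(2g)!\,A^{-2g}e^{o(g)}.
\]
Those among them which are restrictions of Siegel modular forms span a space whose
dimension is bounded as $g\rightarrow\infty$. \ \ $\square$
\end{corollary}

The last assertion is the theorem on singular forms \cite{F} recalled in the
Introduction.

\section{Final Remarks}

The Riemann--Roch asymptotics of Theorem \ref{euler} hold whenever $b$ is real and less
than $1$, that is, for $c>25$. To pass from the Euler characteristic to the dimension we
needed $c>26$, because the canonical bundle of moduli space has weight $13$. This is the
critical central charge of the bosonic string, whose relation to Mumford's isomorphism is
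discussed at the end of \cite{MT}. Above it, modular invariance and second order
degeneration data leave a factorial amount of freedom in the partition function. The
Siegel modular forms, among them the theta series of \cite{MT}, account for only a bounded
part of that freedom.

\medskip Three questions are left open. First, we have the sharp asymptotic formula only
for $2\leq m<(k+9)/11$. For $m=0,1$ we have only the logarithmic order of growth, and for
larger $m$ only the Euler characteristic. If the first formula in (\ref{mainformula}) held
for all $m\geq2$, then forms of arbitrarily small slope, which exist by \cite{BG}, would
already occur in weight $14$. Second, our method gives no lower bound for the dimension in
weight $13$. Third, for $1\leq k\leq12$ the number $b$ is not real, and the positivity used
in Section 3 is lost. In particular we prove nothing about the vanishing of
$T_{12}^{(g)}(2)$, the space relevant to the Moonshine module. Our results do show that the
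analogous vanishing statement fails, in every large genus, at every larger central charge of
a holomorphic VOA.

\end{document}
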